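\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}

\title{Definable currents are $\mathcal{I}$-good}
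\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed positive $(1,1)$-current on a projective manifold is $\I$-good whenever its local potentials are definable in the o-minimal structure $\Ranexp$. The non-pluripolar masses of such currents are therefore intersection numbers of b-divisors. As an application, Demailly's conjecture on residual Monge--Amp\`ere masses and the Guedj--Rashkovskii zero-mass conjecture, both false in general, hold for definable functions in every dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the singularities of plurisubharmonic (psh) functions that are tame in the sense of o-minimal geometry. We show that their Monge--Amp\`ere masses are algebraic invariants.

Let $X$ be a connected projective manifold of dimension $n$ and $T$ be a closed positive $(1,1)$-current on $X$. There are two natural self-intersection numbers of $T$. The analytic one is the non-pluripolar mass $\int_XT^n$ of \cite{BEGZ}. The algebraic one is the volume $\vol T$, which depends only on the class and the multiplier ideals of $T$. One always has $\int_XT^n\leq\vol T$, and the inequality can be strict. Roughly speaking, $T$ is \emph{$\I$-good} when equality holds \cite{DX22,DX24}.

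This property is what makes Chern--Weil theory work for singular metrics. It holds for psh metrics that are good in the sense of Mumford \cite{Mum}, hence on Shimura varieties. Burgos Gil--Kramer--K\"uhn \cite{BKK} found that Mumford's condition fails on the universal elliptic curve, and that b-divisors repair the Chern--Weil formula. Botero--Burgos Gil--Holmes--de Jong \cite{BBHJ} extended their result to almost asymptotically algebraic singularities, which include the toroidal ones, and Xia \cite{Xia24} to all $\I$-good ones. The remaining problem is to know which metrics are $\I$-good. Xia expects this for the metrics of mixed Shimura varieties and of moduli problems in general; see the introduction of \cite{Xia24} and the preface of \cite{Xiabook}. In the works above, the property is checked case by case from the asymptotics of the metric.

Xia's expectation is an informal one. We make it precise by means of $\Ranexp$, the structure generated by the restricted analytic functions and the real exponential, in which period maps are known to be definable \cite{BKT,BBKT}. We call a psh function \emph{definable} if it is definable in $\Ranexp$ near each point, and a current \emph{definable} if its local potentials are. In this form the expectation is correct.

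\begin{theorem}\label{thm:main}
Every definable closed positive $(1,1)$-current on $X$ is $\I$-good. If $T_1,\ldots,T_n$ are such currents, with associated nef b-divisors $\mathbb{D}(T_i)$, then
\[
\int_XT_1\wedge\cdots\wedge T_n=\left(\mathbb{D}(T_1),\ldots,\mathbb{D}(T_n)\right).
\]
If $h$ is a definable psh metric on a line bundle $\mathcal{L}$, then
\[
\lim_{k\to\infty}\frac{n!}{k^n}h^0\left(X,\mathcal{L}^k\otimes\I(h^k)\right)=\int_Xc_1(\mathcal{L},h)^n.
\]
\end{theorem}

The classes of the $T_i$ may be transcendental, and the intersection number is the one of \cite{Xia26}. We assume no symmetry, growth condition or modulus of continuity. The case of Hodge-theoretic metrics is spelled out in Section~\ref{subsec:hodge}.

There is a local counterpart. Let $\varphi$ be a psh germ at $0\in\C^n$ with an isolated singularity. Write $\varphi_k$ for its Demailly approximations and $e_j(\varphi)$ for the Lelong number of $(\ddc\varphi)^j$ at $0$. Demailly conjectured that $e_n(\varphi_k)\to e_n(\varphi)$. Guedj and Rashkovskii conjectured that $e_1(\varphi)=0$ implies $e_n(\varphi)=0$; see \cite{DGZ}. The first conjecture was disproved by C.~Li \cite{Li} and the second by L.~Li--Xia \cite{LX}.

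\begin{theorem}\label{thm:local}
Let $\varphi$ be a definable psh function near $0\in\C^n$ with $\{\varphi=-\infty\}=\{0\}$. Then $e_j(\varphi_k)\to e_j(\varphi)$ for $j=1,\ldots,n$. In particular, $e_1(\varphi)=0$ implies $e_n(\varphi)=0$.
\end{theorem}

Demailly's conjecture was known for tame and asymptotically analytic weights \cite{BFJ,Ras} and for Green functions of graded sequences of ideals \cite{KR}. The zero-mass conjecture was known for finite {\L}ojasiewicz exponent, under circular symmetry \cite{HLX}, and under several other conditions listed in \cite{LX}. Definability does not reduce the problem to the H\"older continuous case of \cite{BFJ}. For example, $\varphi=\max\{\log|z|,-(-\log|w|)^{1/2}\}$ is definable, and $\mathrm{e}^{\varphi}$ is not H\"older continuous.

Both theorems rest on the following two results. The first holds on any complex manifold.

\begin{theorem}\label{thm:structure}
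Let $\varphi$ be a definable psh function. Then $\mathrm{e}^{\varphi}$ is continuous, the set $Z=\{\varphi=-\infty\}$ is complex analytic, and near each point of $Z$ we have $\varphi\geq C\log\dist(\cdot,Z)-C$ for some $C>0$.
\end{theorem}

\begin{theorem}\label{thm:approx}
Let $\theta+\ddc\varphi$ be a definable closed positive $(1,1)$-current on $X$, with $\theta$ smooth. There is a quasi-psh function $\chi$ on $X$ such that for each $\varepsilon>0$, we can find $k$ and $C$ with
\[
\varphi_k+\varepsilon\chi-C\leq\varphi\leq\varphi_k+C.
\]
\end{theorem}

Let us explain the proof. The function $\varphi$ can be much smaller than all the $\varphi_k$ on very thin sets, as happens near $w=0$ in the example. We measure this by a number called the \emph{excess}. In Section~\ref{sec:arcs}, we bound $\varphi$ from below along any definable arc by a Kiselman number. In Section~\ref{sec:excess}, we deduce that all positive excess is accounted for by countably many holomorphic maps from polydiscs to $X$. In Section~\ref{sec:polar}, we continue these maps analytically and find sections of $\mathcal{O}_X(k)$ that vanish along them to an order much larger than $k$. The function $\chi$ is built from these sections.

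Several ideas are borrowed. The valuative study of psh singularities is that of \cite{BFJ}, and our polar charts correspond to the pluripolar points of \cite{BJ}. Lemmas~\ref{lma:average} and~\ref{lma:analytic} are in the spirit of Peterzil--Starchenko \cite{PS18,PS09}. The derivations in Proposition~\ref{prop:sequences} are used as in Ax's work \cite{Ax}. The final dimension count is the classical one from algebraization theorems, see \cite{Bost}.

\subsection*{Further directions}
Projectivity is used in an essential way in Section~\ref{sec:polar}, and we do not prove Theorem~\ref{thm:main} on compact K\"ahler manifolds. We also rely on the explicit description of the germs of $\Ranexp$, so other o-minimal structures are not covered. Finally, metrics obtained by limiting processes, such as dynamical Green metrics, are usually not definable.

\section{Preliminaries}

\subsection{Definable sets}
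\emph{Definable} means definable in $\Ranexp$ with real parameters, and \emph{subanalytic} means globally subanalytic. We freely use the monotonicity theorem, definable choice, the local conic structure and the inequality $\dim(\overline{A}\setminus A)<\dim A$, see \cite{vdD}. We also need the following facts.
\begin{enumerate}
\item[(F1)] \cite{DM,DMM}. Definable sets admit analytic cell decompositions. Each has the form $\{q:\exists y\in\R_{>0}^k,\ (q,y,\log y)\in V\}$ with $V$ subanalytic. Each definable function is piecewise a composition of field operations, restricted analytic functions, $\exp$ and $\log$.
\item[(F2)] \cite{Fis}. A definable set is a finite union of sets which, after a rotation, are graphs of definable $C^2$-maps $f$ on open sets $\Omega$, with $|Df|\leq C$ and $|D^2f|\leq C/\dist(\cdot,\partial\Omega)$.
\item[(F3)] \cite{BM}. A compact subanalytic set of dimension $p$ is a finite union of images of closed cubes of dimension at most $p$ under real analytic maps. For any subanalytic $V\subseteq\R^N$, there are finitely many maps $R\colon(0,2)^p\to V$ such that the sets $R((0,1]^p)$ cover $V$, and each non-zero component of $R$ is a Laurent monomial times a nowhere vanishing analytic function on $(-2,2)^p$.
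\end{enumerate}

An \emph{arc} is the germ at $x=+\infty$ of a definable map which has a limit. Given a definable family of non-empty subsets $\Theta_s$ ($s>0$) of a compact set, there is an arc $c$ with $c(x)\in\Theta_{1/x}$. We refer to this as \emph{curve selection}. A \emph{very general} point of a connected complex manifold is a point outside a countable union of proper analytic subsets.

\subsection{Monomials}\label{subsec:mon}
Let $\HH$ be the field of germs at $+\infty$ of definable functions. It is an elementary extension of $\Ranexp$. Repeating the construction over $\HH$ gives a field $\HH_2$. Its elements are germs of definable functions $f(N,x)$, where $x\to\infty$ first and $N\to\infty$ afterwards. It contains $\HH$ as the functions of $N$. Let $K$ be one of these two fields.

For $\mu,\mu'\in K_{>0}$, we say $\mu$ is \emph{slower} than $\mu'$, and $\mu'$ is \emph{faster} than $\mu$, if $\log\mu/\log\mu'$ is infinitesimal. A tuple $m$ of positive infinitesimals is \emph{independent} if no non-trivial integer combination of the $\log m_i$ is bounded. In this case, for a non-zero convergent series $P$, the value $P(m)$ is equivalent to its largest term. In particular, $P(m)$ determines $P$.

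A \emph{monomial group} is a subgroup $G\subseteq K_{>0}$ whose elements other than $1$ are infinite or infinitesimal. Let $\R\{G\}$ be the set of elements $\mu P(\mu_1,\ldots,\mu_k)$, where $\mu,\mu_i\in G$, the $\mu_i$ are infinitesimal and $P$ is a real convergent series.

We recall Perron's lemma: finitely many infinitesimals of a finitely generated monomial group $\Gamma$ are monomials with non-negative exponents in some basis $m$ of $\Gamma$ consisting of infinitesimals. Applying it to a set containing generators of each convex subgroup, we can ensure that each convex subgroup is generated by a part of $m$. Such a basis is called \emph{adapted}.

Thus each $f\in\R\{G\}$ is a convergent series in an independent tuple, divided by a monomial. The monomials of $f$ are well-defined and each subseries belongs to $\R\{G\}$. If $f\neq0$, then $f=c\mu(1+P(\mu_1,\ldots,\mu_k))$ with $P(0)=0$, where $\mu$ is the leading monomial. Hence $\R\{G\}$ is a field closed under restricted analytic functions. We call $f$ \emph{purely infinite} if all its monomials are infinite.

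The next lemma is well-known for $\HH$, see \cite{KS}.

\begin{lemma}\label{lma:G}
There is a monomial group $G_K$ such that $K=\R\{G_K\}$ and $\log G_K$ is the real vector space of purely infinite elements. Moreover, $G_{\HH}$ consists of those $\mu\in G_{\HH_2}$ for which $|\log\mu|$ is bounded by an element of $\HH$.
\end{lemma}
\begin{proof}
Let $G_0$ be generated by the iterated logarithms $\log_kx$ ($k\geq0$), together with $G_{\HH}$ if $K=\HH_2$. Let $G_{j+1}$ be the exponential of the space of purely infinite elements of $\R\{G_j\}$. This is an increasing chain of monomial groups. Let $G_K$ be its union. The field $\R\{G_K\}$ is closed under $\log$. It is closed under $\exp$, since each element is the sum of a purely infinite element, a constant and an infinitesimal. By (F1), it equals $K$.

The last assertion is clear on $G_0$. Suppose that it holds on $G_j$, and let $\mu\in G_{j+1}$ have its logarithm bounded in $\HH$. The monomials of $\log\mu$ are infinite and $O(|\log\mu|)$, so they lie in $G_{\HH}$. Hence $\mu\in G_{\HH}$.
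\end{proof}

Note that all monomials of $\log\mu$ are slower than $\mu$.

Let $c$ be a bounded tuple in $K[\mathrm{i}]$. By Lemma~\ref{lma:G}, $c=P(m)$ for a holomorphic germ $P$ and an adapted basis $m$ of a subgroup of $G_K$. Any identity $c=P(m)$ with $m$ independent is called a \emph{presentation}. By Perron's lemma, we can arrange that finitely many given non-zero bounded elements are units times monomials in $m$. After multiplying the $m_i$ by units, we can also arrange that the members of a given independent tuple are exactly monomials in $m$.

Each $\lambda\in\Hom(G_{\HH},\R)$ defines a derivation of $\HH$ by
\[
D_{\lambda}\Big(\sum c_{\mu}\mu\Big)=\sum\lambda(\mu)c_{\mu}\mu.
\]
It satisfies $D_{\lambda}f=O(|f|)$ and the chain rule for convergent series. If $m$ is independent, we can choose $\lambda_j$ so that $D_{\lambda_j}m_i/m_i=\delta_{ij}+o(1)$. So for an arc $c=P(m)$, the vectors $D_{\lambda}c$ and the vectors $m_j\partial_jP(m)$ are combinations of each other with bounded coefficients. In particular, the generic rank of $P$ depends only on $c$.

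\subsection{Quasi-plurisubharmonic functions}
Let $\psi$ be quasi-psh on a polydisc centered at $0\in\C^r$ and $a\in\R_{\geq0}^r$. The \emph{Kiselman number} is
\[
\nu_a(\psi)=-\lim_{s\to\infty}s^{-1}\sup\left\{\psi(t):|t_i|\leq\delta\mathrm{e}^{-sa_i}\right\}.
\]
By convexity, it is finite and independent of $\delta$. We set $\nu_a(-\infty)=\infty$. This number is homogeneous and increasing in $a$. It is unchanged when the coordinates are multiplied by units, it is compatible with dominant monomial maps, and it does not decrease under restriction to a coordinate subspace. For holomorphic $f$, $\nu_a(\log|f|)$ is the $a$-weighted order of $f$. If $L\to\infty$ and $t$ stays in a smaller polydisc, then
\begin{equation}\label{eq:upper}
-\log|t_i|\geq(a_i-o(1))L\ \text{ for all }i\quad\Longrightarrow\quad\psi(t)\leq-(\nu_a(\psi)-o(1))L.
\end{equation}

For a coherent ideal $\mathfrak{a}$, we write $|\mathfrak{a}|$ for a locally definable continuous function with values in $[0,1/2]$, locally comparable to the sum of the moduli of generators. We set $\ddc=\frac{\mathrm{i}}{\pi}\partial\bar\partial$, and $\I(\varphi)$ is the ideal of germs $f$ with $|f|^2\mathrm{e}^{-2\varphi}$ integrable. Up to a locally bounded term, the Demailly approximation of $\varphi$ is $\varphi_k=k^{-1}\log|\I(k\varphi)|$. By \cite[Proposition~3.1]{Dem92}, on compact subsets of an $n$-dimensional manifold and for small $\delta$,
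\begin{equation}\label{eq:Dem}
\varphi(z)-C_k\leq\varphi_k(z)\leq\sup_{B(z,\delta)}\varphi-\frac{n}{k}\log\delta+C_k.
\end{equation}
We also use subadditivity \cite{DEL}: $\I((k+l)\varphi)\subseteq\I(k\varphi)\I(l\varphi)$.

Let $T=\theta+\ddc\varphi\geq0$ on $X$ and let $\omega$ be a K\"ahler form. The envelope $P_{\theta}[\varphi]_{\I}$ is the largest non-positive $\theta$-psh function $u$ with $\I(cu)=\I(c\varphi)$ for all $c>0$. One sets $\vol T=\int_X(\theta+\ddc P_{\theta}[\varphi]_{\I})^n$. The current $T$ is \emph{$\I$-good} if $\int_X(T+\omega)^n=\vol(T+\omega)$; see \cite[Chapter~7]{Xiabook} for equivalent conditions. By \cite[Sections~3 and~5]{Xia26},
\begin{equation}\label{eq:bdiv}
\left(\mathbb{D}(T_1),\ldots,\mathbb{D}(T_n)\right)=\lim_{\delta\to0+}\int_X\bigwedge_{i=1}^n\left(\theta_i+\delta\omega+\ddc P_{\theta_i+\delta\omega}[\varphi_i]_{\I}\right).
\end{equation}
Finally, mixed non-pluripolar masses in fixed classes do not decrease when the potentials become less singular \cite{WN,DDL}.

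\section{Plurisubharmonic functions along arcs}\label{sec:arcs}

\subsection{The lower bound}
Our first goal is a converse to \eqref{eq:upper}.

\begin{theorem}\label{thm:arc}
Let $m\in\HH^r$ be independent and let $L\in\HH$ tend to $+\infty$. Put $a_i=\lim(-\log m_i/L)$ and $I=\{i:a_i<\infty\}$. Let $\psi$ be a definable psh function near $0\in\C^r$, and let $\psi_I$ be its restriction to $\{t_i=0\text{ for }i\notin I\}$. Then $\psi(m)\to\psi(0)$, and
\[
\lim(-\psi(m)/L)\leq\nu_a(\psi_I).
\]
\end{theorem}

We call an adapted basis $m$ of a subgroup $\Gamma\subseteq G_{\HH}$ \emph{closed} if its unique slowest member is $1/\xi$ for some $\xi=\log_kx$, and
\[
\log m_i=q_i\log\xi+R_i,
\]
where $q_i\in\Z$ and $R_i$ is a convergent Laurent series in the members slower than $m_i$.

Every finite subset of $G_{\HH}$ lies in a group $\Gamma$ whose adapted bases are closed. Indeed, going down the chain $(G_j)_j$, add the finitely many monomials needed to express the logarithms, and finally add $x,\ldots,\log_kx$ for a large $k$. Then $\log\Gamma\subseteq\Z\log\xi+\R\{\Gamma\}$. The monomials of $\log\mu$ are slower than $\mu$. Applying this to a slowest $\mu\neq1$ in $\Gamma$ shows that $\log\xi\notin\Gamma$ and $\mu\in\xi^{\Z}$. Applying it to the $m_i$ gives the rest.

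\begin{lemma}\label{lma:average}
Let $m=(z,w)$ be closed, where $w=(w_1,\ldots,w_p)$ are its fastest members. Let $\psi\leq-1$ be a definable psh function near $0$, and put
\[
B(x)=\sup\left\{\psi(z(x),w'):|w_j'|\leq w_j(x)\right\}.
\]
Then for each $\eta>0$, we have $\psi(m(x))\geq(1+\eta)B(x)$ for large $x$.
\end{lemma}
\begin{proof}
Suppose not. By o-minimality, $B$ is finite and $\psi(m)\leq(1+\eta)B$ for all large $x$.

\textbf{Step~1}. We complexify the arc. Suppose that $z$ is not empty and let $\Gamma'$ be the group it generates. The logarithmic derivatives of all $m_i$ with respect to $\xi$ lie in $\R\{\Gamma'\}$. After a monomial change of the variables $z$, which does not affect the statement, we can write
\[
(\log z_i)'=\kappa A_i(z),\qquad(\log w_j)'=-\kappa\,b_j(z)/\mu(z).
\]
Here $\kappa\in\Gamma'$, the $A_i$ and $b_j$ are convergent series, and $\mu$ is an infinitesimal monomial. By l'H\^opital's rule and adaptedness, the numbers $b_j(0)$ are positive and linearly independent over $\Q$.

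Let $z_x(\zeta)$ be the image of $z(x)$ under the flow of $\sum_iA_iz_i\partial_i$ at the complex time $\mu(z(x))\zeta$. It is defined for $|\zeta|\leq c/\mu(z(x))$ and is definable in $(x,\zeta)$, since the flow is analytic. Let $w_x(\zeta)$ be the corresponding analytic continuation of $w$. The moduli $|w_{x,j}(\zeta)|=|\xi|^{q_j}\exp\operatorname{Re}R_j$ are definable in $(x,\zeta)$ as well. Locally uniformly in $\zeta\in\C$,
\[
w_{x,j}(\zeta)/w_j(x)\to\mathrm{e}^{-b_j(0)\zeta}.
\]
For real $\zeta$, the point $(z_x(\zeta),w_x(\zeta))$ is $m(x')$, where $x'-x$ has the sign of $\zeta$. If $z$ is empty, then $p=1$ and $w_x(\zeta)=w(x)\mathrm{e}^{-\zeta}$ has the same properties.

\textbf{Step~2}. Consider the negative psh functions
\[
\chi_x(\zeta,w')=|B(x)|^{-1}\psi\left(z_x(\zeta),w_1(x)w_1',\ldots,w_p(x)w_p'\right).
\]
Their domains exhaust $\C^{1+p}$, and their supremum over $\{\zeta=0,|w'_j|\leq1\}$ is $-1$. Along a sequence $x\to\infty$, they converge in $L^1_{\mathrm{loc}}$ to a psh function bounded from above, hence to a constant $c_0$. By Hartogs' lemma, $\chi_x\leq c_0+o(1)$ locally uniformly, so $c_0\geq-1$.

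Let $E_x$ be the set of $(\zeta,\vartheta)\in\C\times[0,2\pi]^p$ with
\[
\psi\left(z_x(\zeta),|w_x(\zeta)|\mathrm{e}^{\mathrm{i}\vartheta}\right)\leq(1+\eta/2)B(x).
\]
This is a definable family. The mean of $\chi_x(\zeta,\cdot)$ over a torus is at least its mean over a smaller polydisc. Together with the upper bound, this shows that the measure of $E_x$ in any compact set tends to $0$ along our sequence.

The limit set $E=\{\lim_x\dist(\cdot,E_x)=0\}$ is definable. It has empty interior. Otherwise a ball would lie in the limit of the boundaries $\partial E_x$, contrary to the frontier inequality.

\textbf{Step~3}. The function $B$ is eventually monotone. So on one of the segments $[0,1]$ and $[-1,0]$, the negative subharmonic function
\[
h_x(\zeta)=|B(x)|^{-1}\psi(z_x(\zeta),w_x(\zeta))
\]
is at most $-1-\eta$. The harmonic measure of a segment in a disc tends to $1$ locally uniformly as the disc grows. Hence $h_x\leq-1-\eta+o(1)$ locally uniformly on $\C$. It follows that $E$ contains $(\zeta,-b(0)\operatorname{Im}\zeta\bmod2\pi)$ for every $\zeta$.

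Choose a slice $\operatorname{Re}\zeta=\text{const}$ of $E$ of dimension at most $p$. Its limit as $\operatorname{Im}\zeta\to+\infty$ has dimension less than $p$. By Kronecker's theorem, this limit is all of $[0,2\pi]^p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Write the $m_i$ as units times monomials in a closed tuple. The exponents are linearly independent, so pulling back $\psi$ does not change $\nu_a(\psi_I)$. We may therefore assume that $m=(z,w)$ is closed and $\psi\leq-1$. We argue by induction on $r$, noting that $z$ is closed or empty.

Lemma~\ref{lma:average} gives $\psi(m)\geq(1+\eta)\psi(z,0)$ for every $\eta>0$. By induction and upper semicontinuity, $\psi(m)\to\psi(0)$. The same inequality settles the case where the weights of $w$ are infinite.

Suppose that the weights $a_j$ of $w$ are finite and positive, so that those of $z$ vanish. For $b>\nu_a(\psi)$, put
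\[
F(z',s)=\sup\left\{\psi(z',w'):|w'_j|\leq\delta\mathrm{e}^{-sa_j}\right\},\qquad g(z')=\inf_{s>0}\left(F(z',s)+bs\right).
\]
There is a pair $(z',s)$ with $F(z',s)>-bs$. Since $F(z',s)/s$ increases with $s$, we get $g(z')>-\infty$. By Kiselman's minimum principle \cite{Kis}, $g$ is psh, and it is definable. By induction, $g(z)\geq-o(L)$. Therefore
\[
B\geq F(z,(1+\eta)L)\geq-(1+\eta)bL-o(L),
\]
and we conclude by Lemma~\ref{lma:average}.

If all weights vanish, apply the previous case with $-\log w_1=o(L)$ in place of $L$.
\end{proof}

\subsection{Analytic sets}

\begin{lemma}\label{lma:analytic}
Let $A$ be a locally definable subset of a complex manifold. Suppose that every arc in $A$ has a presentation $h(m)$ such that $h^{-1}(A)$ is dense near $0$. Then $\overline{A}$ is complex analytic.
\end{lemma}
\begin{proof}
We work locally and use induction on $p=\dim_{\R}A$. Near a generic point of a $p$-dimensional cell, $\overline{A}$ is a real analytic manifold with a parametrization $f$. Consider the arc $f(x^{-\alpha_1},\ldots,x^{-\alpha_p})$, where the $\alpha_i>0$ are linearly independent over $\Q$. The generic rank of this presentation is the generic dimension of the complex span of the tangent space. It is also the generic rank of $h$, which is at most $p/2$. So the manifold is complex, say of dimension $k=p/2$.

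Near any given point, a generic linear projection $\pi$ is proper from $\overline{A}$ to a ball in $\C^k$. Over a dense open definable set, $\overline{A}$ coincides with $A$ and is locally a finite union of holomorphic graphs. We call them sheets.

Let $\ell$ be a generic line parallel to a coordinate axis, so that $\overline{A}\cap\pi^{-1}\ell$ has real dimension at most $2$. Near a point of their closure, the sheets over $\ell$ have finitely many local components. Each contains an arc $h(m)$ tending to that point. The map $h$ takes values in $\overline{A}\cap\pi^{-1}\ell$. So it has rank one, and its image is a germ of an analytic curve. This curve contains the component by the identity theorem. It is not vertical, so it lies in the closure of the sheets. Thus that closure is an analytic curve, finite over $\ell$.

It follows that the power sums over the sheets of any linear form are bounded functions which are holomorphic along almost every such line. So they extend holomorphically to the ball, and the closure $A_1$ of the sheets is analytic. The set $A\setminus A_1$ has dimension less than $p$ and satisfies the hypothesis.
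\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $c=P(m)$ be an arc. We apply Theorem~\ref{thm:arc} to $\varphi\circ P$ whenever this function is not identically $-\infty$. First, $\mathrm{e}^{\varphi}$ is continuous along every arc, hence continuous. Next, if $c$ lies in $Z$, the choice $L=\max_i|\log m_i|$ shows that $\varphi\circ P\equiv-\infty$. So $Z$ is analytic by Lemma~\ref{lma:analytic}.

Put $L=-\log|\I_Z|$, where $\I_Z$ is the ideal of $Z$. If $\varphi/L$ were unbounded near a point of $Z$, it would be so along an arc $c$ outside $Z$ tending to that point. Setting the variables of infinite weight equal to $0$ moves $c$ by $O(\mathrm{e}^{-2L})$. So the resulting map does not take values in $Z$, and Theorem~\ref{thm:arc} gives $\varphi(c)=O(L)$, a contradiction. We conclude by the classical {\L}ojasiewicz inequality for $|\I_Z|$.
\end{proof}

\section{The excess}\label{sec:excess}

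Let $X$ be a connected projective manifold of dimension $n$, with a fixed projective embedding and Fubini--Study form $\omega$. Let $\theta+\ddc\varphi$ be a definable closed positive $(1,1)$-current. We take $\theta$ to be $\omega$-harmonic, hence real analytic, so that $\varphi$ is definable on $X$. We normalize $\varphi\leq0$ and assume that $Z=\{\varphi=-\infty\}$ is not empty. Put
\[
\rho=|\I_Z|,\qquad L=-\log\rho.
\]
By Theorem~\ref{thm:structure}, $\varphi\geq-CL$.

\subsection{The definitions}
Fix a non-principal ultrafilter on $\mathbb{N}$. Limits of sequences, and inequalities between them, are understood along it. An \emph{approach} is an arc or a sequence in $X\setminus Z$ along which $\rho\to0$. A quantity is \emph{negligible} if it is $O(\rho^N)$ for every $N$, and \emph{moderate} if it is $O(\rho^{-N})$ for some $N$.

For an approach $q$ and a function $\psi$ bounded from above, put $v_q(\psi)=\lim(-\psi(q)/L)$. For an ideal $\mathfrak{a}$ and a section $g$ of $\mathcal{O}_X(k)$, we write $v_q(\mathfrak{a})=v_q(\log|\mathfrak{a}|)$ and $v_q(g)=v_q(\log\|g\|)$. The \emph{excess} of $q$ is
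\[
\ex(q)=v_q(\varphi)-\sup_kv_q(\varphi_k)\in[0,\infty).
\]

\begin{lemma}\label{lma:ball}
Put $S_q(N)=\lim\left(-L^{-1}\sup_{B(q,\rho^N)}\varphi\right)$. Then $\sup_NS_q(N)=\sup_kv_q(\varphi_k)$. Hence $\ex(q)\geq\beta$ if and only if for each real $s>0$, we eventually have
\begin{equation}\label{eq:excess}
\varphi(q)\leq\sup_{B(q,\rho^{1/s})}\varphi-(\beta-s)L.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Dem}, $v_q(\varphi_k)\geq S_q(N)-nN/k$. Conversely, let $N>kv_q(\varphi_k)$. As local generators of $\I(k\varphi)$ are Lipschitz, $\varphi_k\leq\varphi_k(q)+O(1)$ on $B(q,\rho^N)$. So $S_q(N)\geq v_q(\varphi_k)$.
\end{proof}

\begin{definition}
A \emph{chart} is a pair $(Q,a)$, where $Q$ is a holomorphic map from a polydisc centered at $0\in\C^r$ to $X$, $a\in\R^r_{\geq0}$, and $0<\nu_a(\log\rho\circ Q)<\infty$. We put
\[
v_{Q,a}(\psi)=\frac{\nu_a(\psi\circ Q)}{\nu_a(\log\rho\circ Q)},\qquad\ex(Q,a)=v_{Q,a}(\varphi)-\sup_kv_{Q,a}(\varphi_k).
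\]
The \emph{stratum} of the chart is $\{t_i=0\text{ whenever }a_i>0\}$. The chart is \emph{divisorial} if $a=(0,\ldots,0,1)$, and \emph{bad} if $\ex(Q,a)>0$. It is \emph{polar} if $v_{Q,a}(g)/\deg g$ has supremum $\infty$ over the non-zero sections $g$ of the bundles $\mathcal{O}_X(k)$, $k\geq1$.
\end{definition}

The map $Q$ can have any rank. If $v_{Q',a'}\leq Cv_{Q,a}$ on sections and $(Q',a')$ is polar, then so is $(Q,a)$.

If $(1-\varepsilon)a\leq a'\leq(1+\varepsilon)a$, the same inequalities hold between $\nu_a$ and $\nu_{a'}$. So a bad chart remains bad when $a$ is replaced by a nearby rational vector with the same support, and then by an integral multiple $a'$ of that vector. The map $Q(t_1w^{a'_1},\ldots,t_rw^{a'_r})$ is a divisorial chart with the same function $v$ as $(Q,a')$. We call it a \emph{divisorial reduction} of $(Q,a)$. It is bad, it has the same rank as $Q$, and it is polar exactly when $(Q,a)$ is.

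\subsection{Families of arcs}
Let $T$ be a compact complex manifold or a ball, and put $Y=X\times T\times\Delta$, where $\Delta$ is a disc. We denote its points by $(z,c,w)$. The definitions above apply to arcs and charts in $Y$ and to ideals on $Y$.

Let $q=P(m)$ be an arc in $Y$ whose first component is an approach. Put $a_i=\lim(-\log m_i/L)$, and let $Q$ be obtained from $P$ by setting the variables of infinite weight equal to $0$. We call $(Q,a)$ a \emph{chart of $q$}. We split its variables as $t=(t',t'')$, where $t'$ are those of weight $0$. By independence of $m$ and Theorem~\ref{thm:arc},
\begin{equation}\label{eq:chart}
v_{Q,a}(\mathfrak{a})=v_q(\mathfrak{a})\ \text{ for every ideal }\mathfrak{a},\qquad\ex(Q,a)\geq\ex(q).
\end{equation}
In particular, a holomorphic function which is negligible along $q$ vanishes identically on $Q$.

Conversely, fix countably many ideals, including $\I_Z$ and the $\I(k\varphi)$. For very general constant $t'$, the arc $Q(t',m'')$ takes the same values on them as $v_{Q,a}$. By \eqref{eq:upper}, its excess is at least $\ex(Q,a)$.

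\begin{definition}
Let $\beta>0$, let $\mathfrak{a}_1,\ldots,\mathfrak{a}_l$ be ideals on $Y$, and let $J_1,\ldots,J_l\subseteq[0,\infty]$ be closed intervals. The associated \emph{class} $\CC$ consists of the arcs $q=(z,c,w)$ such that $z$ is an approach, $w\to0$, $\ex(q)\geq\beta$ and $v_q(\mathfrak{a}_i)\in J_i$. We write $E(\CC)$ for the set of $c_0\in T$ such that $\CC$ contains an arc with $c\equiv c_0$.
\end{definition}

Let $\CC(s)\subseteq Y$ be defined by $0<\rho\leq s$, $|w|\leq s$, the inequality \eqref{eq:excess}, and the conditions $-\log|\mathfrak{a}_i|/L\in J_i$ relaxed by $s$. A lower end point $\infty$ is replaced by $1/s$. These sets shrink with $s$ and form a definable family over relatively compact parts of $T$. An arc belongs to $\CC$ exactly when it eventually lies in each $\CC(s)$. By curve selection, $E(\CC)$ is locally definable.

\begin{proposition}\label{prop:family}
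Let $\gamma$ be an arc in $E(\CC)$. There is an arc in $\CC$ with a chart $Q$ such that
\begin{enumerate}
\item the $T$-component of $Q$ is a function $h(t')$ of $t'$ alone, and $h(m')$ is a reparametrization of $\gamma$;
\item $Q(t',m'')$ belongs to $\CC$ for very general $t'$.
\end{enumerate}
We can arrange that finitely many holomorphic germs at $Q(0)$ pull back to zero or to units times monomials. In particular, $\overline{E(\CC)}$ is analytic.
\end{proposition}
\begin{proof}
Take a presentation $\gamma=f(\mu)$. For each large $x'$ and each $s>0$, the set $\CC(s)$ contains points over $\gamma(x')$ with $L$ arbitrarily large. By curve selection, there is an arc in $\CC$ with $c(x)=\gamma(x'(x))$, where $x'(x)\to\infty$ and $\log\mu_i(x'(x))=o(L)$.

Choose a presentation of this arc in which the $\mu_i(x'(x))$ are monomials. They involve only variables of weight $0$. This gives (1), and (2) follows from \eqref{eq:chart} and the discussion after it. The germs are handled as in Section~\ref{subsec:mon}. Finally, $h(t')\in E(\CC)$ for very general $t'$, so Lemma~\ref{lma:analytic} applies.
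\end{proof}

\subsection{From arcs to sequences}
Theorem~\ref{thm:arc} concerns arcs, while a uniform estimate requires control of all sequences. The next result bridges the gap. It is purely o-minimal, and $\rho$ is just a positive coordinate in it. We call an arc $u$ in $\R^r$ \emph{$\rho$-generic} if some determinant $\det(D_{\lambda_1}u,\ldots,D_{\lambda_r}u)$ is not negligible.

\begin{proposition}\label{prop:sequences}
Let $\Theta$ be a bounded definable set whose coordinates include $u\in[0,1]^r$, $\rho>0$ and $s\geq0$. Suppose that $u$ is not $\rho$-generic along any arc in $\Theta$ with $\rho,s\to0$. Then there are countably many compact nowhere dense subanalytic sets $K_j\subseteq[0,1]^r$ such that along any sequence in $\Theta$ with $\rho,s\to0$, some $\dist(u,K_j)$ is negligible.
\end{proposition}
\begin{proof}
\textbf{Step~1}. We reduce to a regular situation. An arc in $\overline{\Theta}\cap\{\rho>0\}$ is at a negligible distance from an arc in $\Theta$. So the hypothesis passes to that set. We use induction on $\dim\Theta$.

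By (F2), we may assume that $\Theta=F(\Omega)$ is a graph, with $|DF|\leq C$ and $|D^2F|\leq C/\dist(\cdot,\partial\Omega)$. Let $q=F(p)$ be the given sequence. If $\dist(p,\partial\Omega)$ is negligible, then $q$ is at a negligible distance from the frontier of $\Theta$, and induction applies. So we assume that $\dist(p,\partial\Omega)\geq\rho^{N_0}$.

\textbf{Step~2}. We define the sets $K_j$. Write $\Theta$ as in (F1) and choose witnesses $y_i$ for $q$. Modulo bounded sequences, the $\log y_i$ generate a finitely generated ordered group. Choose a basis $\ell_1,\ldots,\ell_k$ of it, consisting of integer combinations of the $\log y_i$, such that each convex subgroup is generated by a part of the basis. Each old $y_i$ is a monomial in the $\mathrm{e}^{\ell_j}$ times an element of some interval $[1/C,C]$, on which $\log$ is subanalytic.

Thus there is a subanalytic set $V$, from a countable list depending only on $\Theta$, with the following properties. If $(q',y,\ell)\in V$ and $\ell=\log y$, then $q'\in\Theta$. Our sequence has such a lift with $|\ell_j|\to\infty$. For each $j$, the finite non-zero numbers among the limits $\lim\ell_i/\ell_j$ are linearly independent over $\Q$.

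By (F3), the lift is $R(t)$ for a sequence $t$ in a cube and one of finitely many maps $R$. We regard $q,u,y,\ell$ as functions of $t$. The function $u$ is analytic on the closed cube.

Suppose that all $r\times r$ minors of $(t_l\partial u/\partial t_l)_l$ are negligible. Project $t$ to the face where its negligible coordinates vanish. By the {\L}ojasiewicz inequality, the projection is at a negligible distance from the set where the restriction of $u$ to this face has rank less than $r$. The image of that set under $u$ is compact, subanalytic and nowhere dense. We take these images as the $K_j$.

It remains to exclude the case where some minor has modulus at least $\rho^{N_1}$. In that case, curve selection gives an arc $t(x)$ with $\ell=\log y$, with $\rho,s\to0$ and $|\ell_j|\to\infty$, with the same limits of the ratios $\ell_i/\ell_j$, and with the same lower bounds for the minor and for $\dist(p,\partial\Omega)$. From now on, we work along this arc.

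\textbf{Step~3}. Let $\mu_j\in G_{\HH}$ be the leading monomial of $y_j$. By the condition on the ratios, there are $\lambda_i\in\Hom(G_{\HH},\R)$ with $\lambda_i(\mu_j)=\delta_{ij}$ which vanish on all monomials slower than $\mu_i$. Put $D_i=D_{\lambda_i}$ and $\omega_j=\mathrm{d}\ell_j-\mathrm{d}y_j/y_j$. The chain rule gives
\[
\omega_j(D_it)=D_i\log\mu_j-\delta_{ij}.
\]
The first term is $O(|\ell_j|)$, and it vanishes unless $\mu_i$ is slower than $\mu_j$. So this matrix is triangular and invertible. In particular, $\{\ell=\log y\}$ is a manifold near $t(x)$, with tangent space $\bigcap_j\ker\omega_j$.

Let $\xi=t_l\partial/\partial t_l$. Then $\omega_j(\xi)=O(|\ell_j|)$. Solving the triangular system, we find $c_i=O(|\ell_i|^C)$ such that $\xi-\sum_ic_iD_it$ is killed by all $\omega_j$. Hence $\xi q-\sum_ic_iD_iq$ is tangent to $\Theta$.

If $\ell_i$ is moderate, so is $c_i$. Otherwise $c_iD_iq$ is negligible. Indeed, the monomials of $D_iq$ are infinitesimal and not slower than $\mu_i$, so $D_iq=O(\mathrm{e}^{-\eta|\ell_i|})$ for some $\eta>0$.

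Therefore, up to a negligible error, each $\xi q$ is a combination with moderate coefficients of the bounded vectors $D_iq$ and $\partial_jF(p)$. So some $r\times r$ determinant formed from the $u$-components of these vectors has modulus at least $\rho^{N_2}$, for some $N_2$.

\textbf{Step~4}. We perturb the arc. Let $\Gamma$ be a finitely generated group containing the monomials of $q$ and of the $\partial_jF(p)$. Let $\mu$ be the leading monomial of $\rho$. For large $N$, choose $\alpha_j\in(N,4N/3)$ so that the monomials $\epsilon_j=\mu^{\alpha_j}$ are independent modulo $\Gamma$. Then
\[
\tilde{q}=F(p+\epsilon)=q+\sum_j\epsilon_j\partial_jF(p)+O(\rho^{2N-N_0})
\]
is an arc in $\Theta$, with $\tilde\rho\sim\rho$ and $\tilde{s}\to0$.

Modify the $\lambda_i$ outside $\Gamma$ so that they vanish on the $\epsilon_j$. Choose $\lambda_j'$ vanishing on $\Gamma$ and dual to the $\epsilon_j$. Then
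\[
D_i\tilde{q}=D_iq+O(\rho^N),\qquad\epsilon_j^{-1}D_{\lambda_j'}\tilde{q}=\partial_jF(p)+O(\rho^{2N/3-N_0}).
\]
For large $N$, Step~3 shows that $\tilde{u}$ is $\tilde\rho$-generic, a contradiction.
\end{proof}

\begin{proposition}\label{prop:countable}
Let $\mathfrak{c}$ be a non-zero ideal on $X$. There is a countable family of bad charts $(Q,a)$, each with $Q^*\mathfrak{c}$ generated by a monomial, with the following property. Let $q$ be an approach given by a sequence, with $\ex(q)>0$ and $v_q(\mathfrak{c})<\infty$. Then some member of the family satisfies
\begin{enumerate}
\item $v_{Q,a}(g)\leq2v_q(g)$ for all sections $g$;
\item $\dist(q,Q(t))$ is negligible for a sequence $t$ converging to a point of the stratum.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step~1}. Let $P\colon[0,1]^r\to X$ be real analytic, with image not contained in $Z$. Extend it holomorphically to a neighborhood in $\C^r$. For $\varepsilon>0$, let $\Theta$ be the set of $(u,z,\rho(z),s)$ with $z\notin Z$ and $s>0$ small such that
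\begin{equation}\label{eq:Theta}
\dist(z,P(u))\leq\rho^{1/s},\qquad\sup_{B(u,\rho^{1/s})}\varphi\circ P\geq\varphi(z)+\varepsilon L.
\end{equation}
The ball is taken in $\C^r$. We claim that Proposition~\ref{prop:sequences} applies to $\Theta$.

Suppose that $u$ is $\rho$-generic along an arc with $\rho,s\to0$. Present $(u,z)$ by a tuple $m$ and set the variables of infinite weight equal to $0$. We obtain maps $f$ and $P\circ f$. Put $\nu=\nu_a(\varphi\circ P\circ f)$, which is finite. By Theorem~\ref{thm:arc}, $\varphi(z)\geq-(\nu+o(1))L$.

Some $r\times r$ minor of $(m_j\partial_jf(m))_j$ is not negligible. By the quantitative inverse function theorem, the image of $\{|t_j-m_j|\leq m_j\}$ under $f$ contains $B(u,\rho^N)$ for some $N$. On this image, $\varphi\circ P\leq-(\nu-o(1))L$ by \eqref{eq:upper}. This contradicts \eqref{eq:Theta}.

\textbf{Step~2}. Cover $X$ by finitely many maps $P$. For each $P$ and each rational $\varepsilon>0$, cover the resulting sets $K_j$ by cubes of smaller dimension using (F3), and compose with $P$. Discard the maps with image in $Z$ and repeat. We obtain a countable family of maps.

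Given $q$, fix a rational $\varepsilon<\ex(q)/2$. Take a map $P$ of the family, with $r$ minimal, such that $\dist(q,P(u))$ is negligible for some sequence $u$. If \eqref{eq:Theta} held for every real $s>0$, it would hold for a sequence $s\to0$, and Step~1 would contradict minimality. So for some $N$,
\[
\sup_{B(u,\rho^N)}\varphi\circ P\leq\varphi(q)+\varepsilon L.
\]
Let $\mathfrak{a}=\I(j\varphi\circ P)$ with $j>rN/\varepsilon$. Applying \eqref{eq:Dem} to $\varphi\circ P$ and using $\varphi\geq-CL$, we find
\[
v_q(\varphi)-2\varepsilon\leq j^{-1}\lim\left(-\log|\mathfrak{a}|(u)/L\right)<\infty.
\]

\textbf{Step~3}. Take a log resolution of $\mathfrak{a}\cdot P^*(\I_Z\mathfrak{c})$ over a neighborhood of the cube. Cover the preimage of the cube by finitely many coordinate polydiscs on which the three ideals are generated by monomials. These choices depend only on $P$ and $j$. Lift $u$ to a sequence $t$ converging in one of the polydiscs, and let $Q$ be the induced map from this polydisc to $X$.

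Put $a_i=\lim(-\log|t_i|/L)$. A variable with $a_i=\infty$ divides none of the three monomials, and we replace its weight by $1$. Then $\nu_a(\log\rho\circ Q)=1$. By \eqref{eq:upper}, $v_{Q,a}\leq v_q$ on all ideals of $X$. Since $\varphi\circ P\leq j^{-1}\log|\mathfrak{a}|+C$, we also have $v_{Q,a}(\varphi)\geq v_q(\varphi)-2\varepsilon$. So $(Q,a)$ is bad. Finally, replace $a$ by a nearby rational vector with the same support.
\end{proof}

\section{Bad charts are polar}\label{sec:polar}

Let $X$ and $\varphi$ be as in Section~\ref{sec:excess}.

\begin{theorem}\label{thm:polar}
Every bad chart is polar.
\end{theorem}
\begin{proof}
It suffices to treat a divisorial chart $Q(t,w)$. Write $v$ for its function, $\beta>0$ for its excess, and $\eta=v(w)$, so that $v=\eta\ord_w$ on sections. If the image of $Q$ lies in a hypersurface, the chart is polar. Otherwise $\ord_w$ is a non-trivial discrete valuation on $\C(X)$. Its residue field $\kappa$ consists of meromorphic functions of $t$ and has transcendence degree $d\leq n-1$ over $\C$. We use descending induction on $d$.

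Choose $y_j=p_j/p_0\in\C(X)$, $j=1,\ldots,d$, whose residues form a transcendence basis of $\kappa$. Here the $p_j$ are sections of the same degree. Choose a uniformizer $\tau=\tau_1/\tau_0$ and a linear form $Z_0$ with $v(Z_0)=0$.

\textbf{Step~1}. We reduce to the case where the residues of the $y_j$ are analytically independent, that is, where $y$ has rank $d$ on $\{w=0\}$.

Let $g_1,g_2,\ldots$ be a list of sections which contains $Z_0,\tau_0,\tau_1$, the $p_j$, and in each degree a basis compatible with the filtration by $v$. Take $T=\PP^d$ and $\mathfrak{b}=(c_ip_j-c_jp_i)_{i,j}$. Let $\CC_k$ be the class defined by
\[
\ex(q)\geq\beta,\qquad v_q(g_i)=v(g_i)\ \text{ for }i\leq k,\qquad v_q(\mathfrak{b})\geq v(p_0)+\eta.
\]
For very general $t$, it contains the arc $Q(t,1/x)$ with $c=y(t,0)$. These points $c$ are Zariski dense. By Proposition~\ref{prop:family} and Chow's theorem, $E(\CC_k)$ is dense in $\PP^d$. Being definable, it contains a dense open set.

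For $c\in\C^d\cap\bigcap_kE(\CC_k)$, a diagonal argument gives a sequence $q_c$ with $\ex(q_c)\geq\beta$, with $y(q_c)\to c$, and with $v_{q_c}(g_i)=v(g_i)$ for all $i$. Then $v_{q_c}\geq v$ on all sections, hence on all fractions whose denominators are products of the $g_i$.

Let $g$ be a non-zero section of degree $k$. Choose $b$ so that $f=g/(Z_0^k\tau^b)$ has $v(f)=0$. There is a polynomial $F$ with $F(y,0)\neq0$ and $v(F(y,f))>0$. If $F(c,0)\neq0$, this forces $v_{q_c}(f)=0$. So $v_{q_c}(g)=v(g)$ for $c$ outside a hypersurface depending on $g$.

Apply Proposition~\ref{prop:countable} with $\mathfrak{c}=(p_0,\ldots,p_d)$. By Baire's theorem, one bad chart $(Q',a')$ serves $q_c$ for a non-meagre set of $c$. Hence $v_{Q',a'}\leq2v$ on sections. The map $y\circ Q'$ to $\PP^d$ is holomorphic, and the image of the stratum contains this set of $c$. So $y$ has rank $d$ on the stratum. It suffices to prove that a divisorial reduction of $(Q',a')$ is polar. If its transcendence degree exceeds $d$, this is the inductive hypothesis. Otherwise we replace $Q$ by it, and choose $\beta,\eta,\tau,Z_0$ anew.

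\textbf{Step~2}. We put $Q$ in a normal form. Near a general point of $\{w=0\}$, there are coordinates $(y,t,w)$ with $\tau=w^e$, in which $Q^*\I_Z$, $p_0$ and $\tau_0$ are generated by powers of $w$, and $Z_0$ does not vanish. Recentering there does not change $v$, which is a normalized generic Lelong number along $\{w=0\}$.

In affine coordinates $z$ on $\{Z_0\neq0\}$, write $Q=\sum_j\sigma_jw^j$. We claim that the components of each $\sigma_j$ are algebraic over $\C(y)$. Suppose that this holds for $i<j$. Then $w$ and these $\sigma_i$ generate an algebraic extension of $\C(X)$. Its residue field is algebraic over $\kappa$, hence over $\C(y)$, and it contains the residue $\sigma_j$ of $w^{-j}(z-\sum_{i<j}\sigma_iw^i)$. This proves the claim.

So $Q=\sigma(y,w)$ does not depend on $t$. We take it to be defined on $U\times\Delta$ for a ball $U\subseteq\C^d$. In particular, we have shown:
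\begin{equation}\label{eq:rank}
\parbox{0.85\textwidth}{if a divisorial chart has Zariski dense image and transcendence degree $d$, and $y$ has rank $d$ on its stratum, then the chart has rank $d+1$.}
\end{equation}

Suppose that $d=n-1$. For very general $y$, the Jacobian of $\sigma$ is not negligible along $q=\sigma(y,1/x)$. So some ball $B(q,\rho^N)$ lies in the image of $\{|w|\leq2/x\}$, and $S_q(N)\geq v(\varphi)$. By Lemma~\ref{lma:ball}, $\beta=0$, a contradiction. Hence $d\leq n-2$.

Now take $T=U$. Consider the conditions
\begin{equation}\label{eq:fibre}
\ex(q)\geq\beta,\quad v_q(Z_0)=0,\quad v_q(w)=\eta,\quad v_q(p_j-c_jp_0)=v_q(\tau_1-w^e\tau_0)=\infty.
\end{equation}
For very general $c$, they are satisfied by the arc $z=\sigma(c,w)$, $w=1/x$. Let $\CC_{N,N'}$ be the class defined by \eqref{eq:fibre} and
\[
N\eta\leq v_q(z-\sigma(c,w))\leq N'\eta.
\]
Here and below, denominators are cleared to obtain ideals. Put $U_{N,N'}=E(\CC_{N,N'})$. By Proposition~\ref{prop:family}, this set is dense in $U$ or lies in a proper analytic subset.

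\textbf{Step~3}. We treat the case where $d\geq1$ and for each $N$ some $U_{N,N'}$ is dense. We shall find a larger bad chart through $\sigma$.

Choose $y_0$ interior to all the dense $U_{N,N'}$ with integer indices. Choose $\alpha_1,\ldots,\alpha_d>0$ linearly independent over $\Q$. For each real $N$, there is $N'$ such that every set $\CC_{N,N'}(s)$ contains a point with
\[
c=y_0+(r^{\alpha_1},\ldots,r^{\alpha_d}),\qquad0<r<s,\qquad|\log r|\leq sL.
\]
Definable choice with $s=1/x$ gives elements $z,r,w$ over $\HH_2$.

Let $\delta$ be a largest component of $z-\sigma(c,w)$. Present these elements by an adapted basis $m$ of a subgroup of $G_{\HH_2}$, so that $r^{\alpha_j}$, $w$ and $\delta$ are units times monomials, and $\delta$ divides the other components. We have $|\delta|\leq|w|^{N/2}$, and $N$ is infinite in $\HH_2$. So the monomial of $\delta$ contains a variable $m_i$ faster than $|w|$. This variable does not occur in the monomials of $w$ and $r^{\alpha_j}$.

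By Lemma~\ref{lma:G}, $m=(m^0,m^1)$, where $m^0$ depends only on $N$, and no non-trivial integer combination of the logarithms of $m^1$ is bounded in $\HH$. The variable $m_i$ belongs to $m^1$.

For real $N$, consider the space of real linear combinations of the $\log m^1_l(N,x)$ that are bounded as $x\to\infty$. It depends definably on $N$, hence analytically for large $N$. So each non-zero integer vector lies in it for only countably many large $N$. We can therefore fix a large real $N$ for which $m^1(N,\cdot)$ is independent.

We obtain an arc of $\CC_{N,N'}$ presented by $m^1(N,\cdot)$. Its chart $(Q',a')$ is bad by \eqref{eq:chart}. The variable $t_i$ is present in $Q'$, since $\delta$ is not negligible.

On $\{t_i=0\}$ we have $z=\sigma(c,w)$. Up to units, $(c-y_0,w)$ is a dominant monomial map there, and it sends $a'$ to $(0,\ldots,0,\eta)$. Hence $v_{Q',a'}\leq v$ on sections.

By \eqref{eq:fibre}, the identities $y(z)=c$ and $\tau(z)=w^e$ hold on $Q'$. So $c$, $w$ and $\delta$ are locally functions of $z$ at a general point. The $d+2$ monomials of $c_j-y_{0,j}$, $w$ and $\delta$ have independent exponents. Thus the $X$-component of $Q'$ has rank at least $d+2$. Moreover, $y$ has rank $d$ on the stratum, since the monomials of $c_j-y_{0,j}$ involve only variables of weight $0$.

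By \eqref{eq:rank}, a divisorial reduction of $(Q',a')$ has transcendence degree greater than $d$. It is polar by induction, and therefore so is $Q$.

\textbf{Step~4}. We treat the case where $d\geq1$ and, for some integer $N\geq1$, no $U_{N,N'}$ is dense. We continue $\sigma$ along lines.

Call $c\in U$ \emph{ordinary} if it lies in no $\overline{U_{N,N'}}$ and all $\sigma^*\I(k\varphi)$ have their generic order on $\{c\}\times\Delta$. Fix an ordinary $y_0$ and a line $\ell$ through it. All but countably many points of $\ell\cap U$ are ordinary.

For $M\geq N$, let $W_M$ be the smooth projective curve whose function field is generated over $\C(\ell)$ by the $\sigma_j|_{\ell}$ with $j<M$. It contains $\ell\cap U$ as an open subset. Put $\sigma^M=\sum_{j<M}\sigma_jw^j$. With $T=W_M$, let $\CC^M$ be the class defined by \eqref{eq:fibre} and $v_q(z-\sigma^M)\geq M\eta$, where $c$ now denotes the image in $\ell$ of the point of $W_M$. The set $E(\CC^M)$ contains the ordinary points of $\ell\cap U$. By Proposition~\ref{prop:family}, it contains a dense open subset of $W_M$.

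The map from $W_M$ to $W=W_N$ has degree one. Otherwise $E(\CC^M)$ would contain a point on another branch over an ordinary $c\in\ell\cap U\subseteq W$, at which some $\sigma_j$ with $N\leq j<M$ differs from $\sigma_j(c)$. This would give $c\in U_{N,M}$. So all $\sigma_j|_{\ell}$ are rational functions on $W$.

Next, add to $\CC^N$ the condition $v_q(z-\sigma^M)\leq(M-1)\eta$. The corresponding set $E$ misses all but countably many points of $\ell\cap U$. So it is not dense, and hence it is finite. It follows that over all but countably many points $\varpi\in W$, every arc of $\CC^N$ has the asymptotic expansion $z\sim\sum_j\sigma_j(\varpi)w^j$.

Let $g$ be a section of degree $k$ such that $(g/Z_0^k)\circ\sigma=g_bw^b+O(w^{b+1})$ over $\ell$, with $g_b\not\equiv0$. Then $g_b$ is a rational function on $W$. We claim that it has at most $C_{\ell}(b+k)$ poles, counted with multiplicity, where $C_{\ell}$ is independent of $g$.

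Fix $\varpi_0\in W$. Apply Proposition~\ref{prop:family} to a non-constant arc in $E(\CC^N)$ tending to $\varpi_0$. We get a chart $Q'$ with $W$-component $h(t')$, such that a local coordinate at $\varpi_0$ is a unit times a monomial in $t'$. In a local trivialization of $\mathcal{O}_X(1)$, we can also arrange that
\[
w=u_1t'^{\alpha}t''^{\gamma},\qquad Z_0=u_2t'^{\alpha'},
\]
with units $u_1,u_2$. For very general $t'$, the quotient $g/(Z_0^kw^b)$ tends to $g_b(h(t'))$ along $Q'(t',m'')$. Since $m''$ is independent, the function
\[
g_b(h(t'))\,u_1(t',0)^b\,u_2(t',0)^k\,t'^{\,b\alpha+k\alpha'}
\]
is the coefficient of $t''^{\,b\gamma}$ in $g\circ Q'$. So it is holomorphic on a polydisc independent of $g$.

Restrict it to the diagonal of this polydisc, on which $h$ is not constant. We see that $g_b$ has no poles in a fixed punctured neighborhood of $\varpi_0$, and has a pole of order $O(b+k)$ at most at $\varpi_0$. The claim follows from the compactness of $W$. In particular, $g_b$ vanishes to order at most $C_{\ell}(b+k)$ at $y_0$.

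By Baire's theorem, there is $C$ such that $C_{\ell}\leq C$ for a non-meagre set of lines through $y_0$. Now let $g$ be any section of degree $k$ with $\ord_wg=b$, and let $g_b$ be its leading coefficient on $U$. Its multiplicity at $y_0$ can be computed on one of these lines. Therefore
\begin{equation}\label{eq:mult}
\operatorname{mult}_{y_0}g_b\leq C(b+k).
\end{equation}

\textbf{Step~5}. We count sections in the remaining cases, namely that of Step~4 and the case $d=0$, where \eqref{eq:mult} is trivial. Filter $\mathrm{H}^0(X,\mathcal{O}_X(k))$ by $\ord_w$. By \eqref{eq:mult}, the $b$-th graded piece has dimension at most $(C(b+k)+1)^d$. So for any fixed $M$, the sections of order greater than $Mk$ form a subspace of codimension $O(k^{d+1})$. As $d+1<n$, this subspace is non-zero for large $k$. Hence $Q$ is polar.
\end{proof}

\section{The main theorems}

Let $X$ be a connected projective manifold of dimension $n$ with Fubini--Study form $\omega$.

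\subsection{The global statements}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The upper bound is \eqref{eq:Dem}. If $Z$ is empty, $\varphi$ is bounded and there is nothing more to prove. So we may use the setting of Section~\ref{sec:excess}.

Let $v_1,v_2,\ldots$ be the functions of the charts in Proposition~\ref{prop:countable}, with $\mathfrak{c}=\mathcal{O}_X$. By Theorem~\ref{thm:polar}, for $i,j\geq1$ there are sections $g_{ij}$ with $\sup_X\|g_{ij}\|=1$ and $v_i(g_{ij})\geq4^{i+j}\deg g_{ij}$. Normalized $\omega$-psh functions are bounded in $L^1$, so
\[
\psi=\sum_{i,j}\frac{2^{-i-j}}{\deg g_{ij}}\log\|g_{ij}\|
\]
is a non-positive $\omega$-psh function. We take $\psi=0$ if there are no charts. By construction, $v_q(\psi)=\infty$ for every sequence $q$ with $\ex(q)>0$.

Fix $\varepsilon>0$. We claim that for some $k$,
\[
\varphi\geq\min_{j\leq k}\varphi_j+\varepsilon(\log\rho+\psi)-k\quad\text{on }X.
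\]
Otherwise, choose for each $k$ a point $q_k$ where this fails. Then $q_k\notin Z$ and $\varphi(q_k)\to-\infty$, so $q$ is an approach. For every $j$,
\[
v_q(\varphi)\geq v_q(\varphi_j)+\varepsilon+\varepsilon v_q(\psi).
\]
Thus $\ex(q)>0$ and $v_q(\psi)=\infty$. This contradicts $\varphi\geq-CL$.

By subadditivity, $\varphi_{k!}\leq\min_{j\leq k}\varphi_j+C$. It remains to take for $\chi$ the sum of $\psi$ and a quasi-psh function equal to $\log\rho+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $T_i=\theta_i+\ddc\varphi^i$ and put $u_i=P_{\theta_i}[\varphi^i]_{\I}$. The functions $u_i$ and $\varphi^i$ have the same Demailly approximations up to bounded terms. So \eqref{eq:Dem} and Theorem~\ref{thm:approx} give
\[
u_i+\varepsilon\chi_i-C_{\varepsilon}\leq\varphi^i\leq u_i+C
\]
for all $\varepsilon>0$, where the $\chi_i$ are $A\omega$-psh for some $A$ independent of $\varepsilon$. By monotonicity and multilinearity of non-pluripolar masses,
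\[
\int_X\bigwedge_iT_i\leq\int_X\bigwedge_i(\theta_i+\ddc u_i)\leq\int_X\bigwedge_i(T_i+\varepsilon A\omega).
\]
Letting $\varepsilon\to0$, we see that the first inequality is an equality.

In particular, $\int_XT^n=\vol T$ for every definable $T$. Applied to $T+\omega$, this says that $T$ is $\I$-good. Applying the equality to the $T_i+\delta\omega$ and using \eqref{eq:bdiv}, we get the intersection formula. The last assertion follows from \cite[Theorem~1.1]{DX24}, which identifies the limit with $\vol c_1(\mathcal{L},h)$.
\end{proof}

\subsection{Isolated singularities}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Theorem~\ref{thm:structure}, $\varphi$ is continuous away from $0$, and $\varphi\geq M\log|z|-C$ for some $M$. On a small spherical shell, replace $\varphi$ by its maximum with $A\log|z|+B$. Choose $A$ and $B$ so that the latter function is smaller than $\varphi$ on the inner sphere and larger on the outer one, and use it to extend $\varphi$ to $\C^n$. This gives a definable current on $\PP^n$.

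Theorem~\ref{thm:approx} provides a psh function $\chi$ near $0$ and, for each $\varepsilon>0$, an index $k$ with $\varphi\geq\varphi_k+\varepsilon\chi-C$. Since $\varphi_k$ is bounded from above,
\[
\varphi\geq\varphi_k+\chi_{\varepsilon}-C,\qquad\chi_{\varepsilon}=\max\{\varepsilon\chi,M\log|z|\}.
\]
Both $\varphi_k$ and $\chi_{\varepsilon}$ are at least $M\log|z|-C$. Expanding the product and using Demailly's comparison theorem \cite[Chapter~III, Section~7]{Dembook}, we obtain
\[
e_j(\varphi)\leq e_j(\varphi_k+\chi_{\varepsilon})\leq e_j(\varphi_k)+2^jM^{j-1}\varepsilon\,e_1(\chi).
\]
The same theorem gives $e_j(\varphi_l)\leq e_j(\varphi)$ for all $l$. By subadditivity, $\varphi_l\leq\frac{k}{l}\lfloor\frac{l}{k}\rfloor\varphi_k+C$, so $\liminf_le_j(\varphi_l)\geq e_j(\varphi_k)$. As $\varepsilon$ is arbitrary, the convergence follows.

If $e_1(\varphi)=0$, all $\I(l\varphi)$ are trivial at $0$ by Skoda's lemma. So $e_n(\varphi_l)=0$ for all $l$, and $e_n(\varphi)=0$.
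\end{proof}

\subsection{Metrics from Hodge theory}\label{subsec:hodge}
Let $D$ be a simple normal crossing divisor on $X$. Consider an admissible variation of graded-polarized mixed Hodge structure on $X\setminus D$ with unipotent local monodromy. The Hodge filtration extends holomorphically to Deligne's extension. A flat frame differs from a frame of this extension by $\exp\big(\frac{1}{2\pi\mathrm{i}}\sum_jN_j\log z_j\big)$, which is definable on sectors.

So any metric that is a definable function of the Hodge filtration in a flat frame is definable on $X\setminus D$; compare \cite{BKT,BBKT}. This includes the pure and mixed Hodge metrics and the biextension metric. It also includes the invariant metrics on automorphic bundles over mixed Shimura varieties, since an invariant metric on a homogeneous bundle is semialgebraic.

Definability is preserved by tensor operations, subbundles, quotients, pull-backs, and upper semicontinuous extension across $D$. Suppose that a metric obtained in this way is a Griffiths semipositive singular metric on a vector bundle over $X$. Then Theorem~\ref{thm:main}, applied to the projective bundle, shows that the induced metric on $\mathcal{O}(1)$ is $\I$-good. When its mass is positive, this is the hypothesis of the Chern--Weil formula for vector bundles in \cite{Xia24}.

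\end{document}
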